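\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Phase slips and the wave number selected by noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weak noise singles out one of the many stable periodic states of a pattern
forming system. When the system has no free energy, finding that state has
required numerical work. We calculate its wave number analytically, to first
order in the distance from onset, for a generic one-dimensional system with
left-right symmetry. The formula contains one universal constant $K$, a
property of the Ginzburg-Landau phase slip. We prove that $|K|<2/3$ and
estimate that $K$ is close to zero. Kurtze's prescription amounts to setting
$K=1$, so it generically fails at this order. For the stabilized
Kuramoto-Sivashinsky equation it shifts the wave number in the wrong
direction, while our formula accounts for the shift seen in published
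simulations.
\end{abstract}

\maketitle

A solidification front which is driven past its threshold of instability
breaks up into cells, and the deterministic equations leave the size of those
cells undecided. Any wave number in a finite band gives a linearly stable
steady state. Noise removes this freedom, because from time to time it creates
or destroys a cell. After many such events the initial conditions are
forgotten, and for a small noise strength $\epsilon$ the wave number $q$ occurs
with a probability of the form $\exp[-S(q)/\epsilon]$. If the dynamics descends
the gradient of a free energy, then $S$ is proportional to that free energy.
Most pattern forming systems have no free energy. Where is the minimum of $S$
for them?

In this Letter we answer this question near onset. Let the linear growth rate
be $\sigma(q)=\gamma-D(q-q_m)^2+\cdots$, with $\gamma$ small and positive. We
will show that white noise selects the wave number
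\begin{equation}
  q^* = q_m-\frac{\gamma}{4D}\,(2a+Kb)+o(\gamma).
  \label{main}
\end{equation}
Here $a$ and $b$ are two logarithmic derivatives of the cubic mode coupling,
which can be read off from the equation of motion. The number $K$ is the same
for all systems. It is given by an integral along one solution of the
parameter-free Ginzburg-Landau equation, and it obeys
\begin{equation}
  |K|\le\frac{8}{\pi\sqrt{15}}<\frac23 .
  \label{bound}
\end{equation}
We obtain (\ref{main}) from a systematic expansion, which is formal in the same
sense as other amplitude-equation calculations. The bound (\ref{bound}) is
proved. We have no closed form for $K$, but a simple approximation puts it near
zero.

Selection by noise in a non-gradient system was seen in Kerszberg's simulations
of directional solidification \cite{Kerszberg}. Kurtze \cite{Kurtze} argued that
it is general, and proposed to find $S(q)$ by integrating along a
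characteristic which joins the uniform state to the periodic one. Near onset
this gives an explicit formula. Later work has concentrated on the stabilized
Kuramoto-Sivashinsky (SKS) equation. Obeid, Kosterlitz, and Sandstede
\cite{Obeid} simulated it directly. Qiao, Zheng, and Cross \cite{Qiao} located
the selected state by numerically minimizing the action for transitions between
neighboring wave numbers; theirs is the criterion which we will evaluate. Chen
{\it et al.} \cite{Chen} fitted an approximate potential to the linearized
dynamics about the steady states. Saxena and Kosterlitz \cite{Saxena} measured
the selected wave number in large systems, and posed its analytic prediction as
an open problem. Our main tools are the weak-noise theory of coexisting
attractors \cite{FW,GT}, perturbation theory about a gradient system
\cite{GT2,Bouchet}, which Graham and T\'el applied to the complex
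Ginzburg-Landau equation, and the theory of phase slips in superconducting
wires \cite{LA,MH}.

We start with a gradient system, treating it by a method which will survive the
loss of detailed balance. Write the pattern on a ring of length $L$ as
$B(x,t)e^{iq_mx}+{\rm c.c.}$, and suppose that
\begin{equation}
  B_t=-\frac{\delta\Phi}{\delta\bar B}+\eta ,
  \label{gradient}
\end{equation}
where $\Phi$ is the free energy. If the underlying real field is forced by
Gaussian noise with covariance $\epsilon\,\delta(x-x')\delta(t-t')$, a history
of $\eta$ has the weight $\exp(-{\cal A}/\epsilon)$, with
\begin{equation}
  {\cal A}=\iint|\eta|^2\,dx\,dt
   =2\Delta\Phi+\iint\Bigl|B_t-\frac{\delta\Phi}{\delta\bar B}\Bigr|^2dx\,dt .
  \label{action0}
\end{equation}
The number of cells can change only through a phase slip, in which $B$ vanishes
at some point. The lowest pass between the states with $n$ and $n+1$ cells is a
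saddle point with a single dip in $|B|$ \cite{LA,TB}. By (\ref{action0}), the
cheapest transition climbs to this saddle along a time-reversed relaxation
path, on which $\eta=2B_t$, and then descends with $\eta=0$. Let ${\cal A}_+$
be the least action for $n\to n+1$, and ${\cal A}_-$ that for $n+1\to n$. In a
statistically steady state the two transitions occur equally often, so with
$q_n=2\pi n/L$ we have
\begin{equation}
  S(q_{n+1})-S(q_n)={\cal A}_+-{\cal A}_- .
  \label{balance}
\end{equation}
In the present case this gives $S=2\Phi$ up to a constant. However,
(\ref{balance}) says only that no net probability flows from one cell number to
the next. Routes with several simultaneous slips cost a finite fraction more
action, so it remains valid under weak non-gradient perturbations.

We will need the relaxation path near onset, where to leading order
$\Phi=\int(-\gamma|B|^2+D|B_x|^2+\lambda|B|^4/2)\,dx$ with $\lambda>0$. The
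rescalings
\begin{equation}
  B=(\gamma/\lambda)^{1/2}\psi,\qquad x=(D/\gamma)^{1/2}X,\qquad t=T/\gamma
  \label{scale}
\end{equation}
turn the noiseless dynamics into
\begin{equation}
  \psi_T=\psi_{XX}+m\psi,\qquad m\equiv1-|\psi|^2 .
  \label{GL}
\end{equation}
At the center of the band in a long system, the saddle is the kink
$\psi_0=\tanh(X/\sqrt2)$, up to a translation and a constant phase. The
linearization about it has one positive eigenvalue, $1/2$, with eigenfunction
$i\,{\rm sech}(X/\sqrt2)$ \cite{MH}. Its unstable manifold therefore consists of
the solution with
\begin{equation}
  \psi=\psi_0+i\,e^{T/2}\,{\rm sech}(X/\sqrt2)+O(e^{T}),\qquad T\to-\infty,
  \label{orbit}
\end{equation}
together with the conjugate solution $\bar\psi$. As $X$ increases, $\psi$ runs
from $-1$ to $1$ through the upper half plane, so its phase drops by $\pi$,
while that of $\bar\psi$ rises by $\pi$. Thus $\psi$ leads to the state with
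$n$ cells and $\bar\psi$ to the state with $n+1$.

Now consider a general system, $u(x,t)=\sum_ku_ke^{ikx}$, with
\begin{equation}
  \frac{du_k}{dt}=\sigma(k)u_k+\sum G(k_1,k_2)u_{k_1}u_{k_2}
   +\sum H(k_1,k_2,k_3)u_{k_1}u_{k_2}u_{k_3}+\cdots+\sqrt\epsilon\,\xi_k .
  \label{general}
\end{equation}
The wave numbers in each sum add up to $k$, and $\xi(x,t)$ is unit white noise.
The couplings $G$ and $H$ are smooth and symmetric in their arguments, and
left-right symmetry makes all the coefficients real. We assume that the
bifurcation is supercritical, and that all modes away from $\pm q_m$, including
$k=0$, are damped at rates which stay finite at onset. We take $\epsilon\to0$
first, and take $L\gg1/\gamma$ so that a shift of order $\gamma$ in $q$ can be
resolved.

Let $A_p=u_{q_m+p}$ be the Fourier components of the envelope $A$. In a phase
slip both $A$ and $p$ are of order $\gamma^{1/2}$. A shift of order $\gamma$ is
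thus a correction of relative order $\gamma^{1/2}$, and we need the amplitude
equation to one order beyond Ginzburg-Landau \cite{CDHS}. The modes near $2q_m$
and $0$ follow the envelope, with amplitudes
$-\sum G(k_1,k_2)A_{p_1}A_{p_2}/\sigma(k_1+k_2)$ and
$-2\sum G(k_1,-k_3)A_{p_1}\bar A_{p_3}/\sigma(k_1-k_3)$, where now
$k_j=q_m+p_j$. Eliminating them gives
\begin{equation}
  \frac{dA_p}{dt}=\sigma(q_m+p)A_p
   -\sum_{p_1+p_2-p_3=p}\Gamma(k_1,k_2,k_3)A_{p_1}A_{p_2}\bar A_{p_3}
   +\sqrt\epsilon\,\xi_{q_m+p},
  \label{amplitude}
\end{equation}
with
\begin{align}
  \Gamma={}&-3H(k_1,k_2,-k_3)
    +\frac{2G(k_1,k_2)G(k_1+k_2,-k_3)}{\sigma(k_1+k_2)} \nonumber\\
   &+\frac{2G(k_1,-k_3)G(k_1-k_3,k_2)}{\sigma(k_1-k_3)}
    +\frac{2G(k_2,-k_3)G(k_2-k_3,k_1)}{\sigma(k_2-k_3)} .
  \label{Gamma}
\end{align}
We have dropped quintic terms and the time derivatives of the damped modes,
both of relative order $\gamma$. We have also dropped the noise on the damped
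modes. It enters (\ref{amplitude}) multiplied by $A$ and is independent of the
noise near $q_m$, so it too changes the action only at relative order $\gamma$.
Since $\Gamma$ is symmetric in $k_1$ and $k_2$, its expansion has the form
\begin{equation}
  \Gamma=\lambda\,[1+a(p_1+p_2)+b\,p_3+O(p^2)] .
  \label{ab}
\end{equation}
This defines the coefficients $a$ and $b$ in (\ref{main}).

The term $b\,p_3$ keeps (\ref{amplitude}) from being a gradient system, but it
can be moved into the noise. Set
\begin{equation}
  B_p=(1+bp/2)\,A_p .
\end{equation}
To the order we are keeping, this multiplies $\Gamma$ by
$1+b(p-p_1-p_2-p_3)/2=1-b\,p_3$, which cancels that term. The remaining
coupling depends only on $p_1+p_2=p_3+p$, so $B$ obeys (\ref{gradient}) with
\begin{equation}
  \Phi=\int\Bigl[-\bar B\,\sigma(q_m-i\partial_x)B+\frac\lambda2|B|^4
     +\lambda a\,|B|^2\,{\rm Im}(\bar BB_x)\Bigr]dx .
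  \label{Phi}
\end{equation}
The noise acting on $B_p$ now has its variance multiplied by $1+bp$, and the
action becomes
\begin{equation}
  {\cal A}=\iint\bigl[\,|\eta|^2-b\,{\rm Im}(\bar\eta\,\eta_x)\bigr]dx\,dt .
  \label{action1}
\end{equation}
Thus, to this order, {\it every system of the form (\ref{general}) is a
gradient system driven by noise with a tilted spectrum}.

The second term of (\ref{action1}) is of relative order $\gamma^{1/2}$, and it
moves neither the steady states nor the saddle. Since the first term is
stationary on the optimal path, the first-order change in the least action is
the value of the second term on that path. For $n\to n+1$ the path is the time
reverse of (\ref{orbit}), with $\eta=2B_t$. For $n+1\to n$ it is the complex
conjugate, on which ${\rm Im}(\bar\eta\eta_x)$ has the opposite sign. Using
(\ref{scale}), and writing $\Phi_s$ for the free energy of the saddle, we find
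\begin{equation}
  {\cal A}_+=2(\Phi_s-\Phi_n)-\frac{4b\gamma^2}{\lambda}M,\qquad
  {\cal A}_-=2(\Phi_s-\Phi_{n+1})+\frac{4b\gamma^2}{\lambda}M,
  \label{Apm}
\end{equation}
where $M$, and with it $K$, is defined on the solution (\ref{orbit}) by
\begin{equation}
  M\equiv-\frac\pi4K\equiv\int_{-\infty}^{\infty}\!dT\int_{-\infty}^{\infty}\!dX\;
     {\rm Im}\bigl(\bar\psi_T\,\psi_{XT}\bigr).
  \label{Kdef}
\end{equation}
The slow diffusion of phase which completes a slip causes no trouble as
$L\to\infty$. We show below that (\ref{Kdef}) converges absolutely. The terms
we have neglected also do a finite amount of work in this stage, because by
left-right symmetry they exert no force on the phase of a uniform pattern.

By (\ref{Phi}), the periodic state with $q=q_m+p$ has free energy
$f(q)=-\sigma(q)^2/[2\lambda(1+2ap)]$ per unit length. For $p=O(\gamma)$ this
gives $\Phi_{n+1}-\Phi_n=2\pi f'(q)=2\pi(2\gamma Dp+a\gamma^2)/\lambda$.
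Substituting (\ref{Apm}) into (\ref{balance}), we obtain
\begin{equation}
  S(q_{n+1})-S(q_n)=\frac{8\pi\gamma D}{\lambda}
     \Bigl[p+\frac{\gamma}{4D}(2a+Kb)\Bigr].
\end{equation}
The bracket vanishes at the wave number (\ref{main}), as claimed. Summing over
$n$ also gives the distribution around it,
\begin{equation}
  S(q)-S(q^*)=\frac{2\gamma DL}{\lambda}\,(q-q^*)^2 .
  \label{Sq}
\end{equation}

We next prove (\ref{bound}). The first step is to show that the solution
(\ref{orbit}) satisfies
\begin{equation}
  |\psi_X|^2\ge m^2/2 .
  \label{pointwise}
\end{equation}
That solution is the limit as $s\to0$ of the solutions which start from
$\psi_0+is\,{\rm sech}(X/\sqrt2)$ at $T=2\ln s$, because the initial
discrepancy is $O(s^2)$ and is amplified only by $O(1/s)$ up to any fixed $T$.
Write one of these solutions, with $s^2\le1/2$, as $U+iV$. Then $U$ is odd in
$X$ and $V$ is even. Each obeys the heat equation with the bounded potential
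$m$, so both stay nonnegative for $X>0$. Differentiating (\ref{GL}) shows that
the pairs $(y,z)=(U_X,-V_X)$ and $(y,z)=(-U_T,V_T)$ both satisfy
\begin{align}
  y_T&=y_{XX}+(m-2U^2)\,y+2UVz, \nonumber\\
  z_T&=z_{XX}+(m-2V^2)\,z+2UVy .
\end{align}
By parity, each component has a homogeneous Dirichlet or Neumann condition at
$X=0$. Initially $U_T=-V^2U$ and $V_T=V(1/2-V^2)$, so both pairs start out
nonnegative for $X>0$. As the coupling $2UV$ is nonnegative there, the maximum
principle for cooperative systems \cite{PW} keeps them so. These signs survive
the limit $s\to0$, and hence for $X>0$
\begin{equation}
  \partial_X\bigl(|\psi_X|^2-m^2/2\bigr)=2(U_XU_T+V_XV_T)\le0 .
\end{equation}
The quantity in parentheses on the left is even and vanishes at infinity, which
proves (\ref{pointwise}).

The second step uses the scaled free energy $F=\int(|\psi_X|^2+m^2/2)\,dX$,
which starts from the kink value $F_0=4\sqrt2/3$. Write
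$w=\psi_T=re^{i\theta}$. From (\ref{GL}) and (\ref{pointwise}) we have
\begin{equation}
  \frac{dF}{dT}=-2\int r^2dX,\qquad \int m^2dX\le F ,
  \label{energy}
\end{equation}
so that $\iint r^2\,dX\,dT\le F_0/2$. The time derivative of (\ref{GL}) is
$w_T=w_{XX}+mw-2\,{\rm Re}(\bar\psi w)\,\psi$. Multiplying by $\bar w$ and
integrating the real part gives
\begin{equation}
  \frac12\frac{d}{dT}\int r^2dX+\int r^2\theta_X^2\,dX
   =\int(mr^2-r_X^2)\,dX-2\int[{\rm Re}(\bar\psi w)]^2dX .
  \label{second}
\end{equation}
We discard the last term, and bound the one before it by Keller's inequality
for the ground state of a one-dimensional Schr\"odinger operator
\cite{Keller,LT},
\begin{equation}
  \int(mr^2-r_X^2)\,dX\le\Bigl(\frac3{16}\int m^2dX\Bigr)^{2/3}\int r^2dX .
\end{equation}
We now integrate (\ref{second}) from $T=-\infty$, where $r$ vanishes. With
(\ref{energy}) and $(3F_0/16)^{2/3}=1/2$, the result is
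\begin{equation}
  \iint r^2\theta_X^2\,dX\,dT\le\frac12\int_0^{F_0}
     \Bigl(\frac{3F}{16}\Bigr)^{2/3}dF=\frac{3F_0}{20}.
\end{equation}
The integrand of (\ref{Kdef}) is $r^2\theta_X$. By the Cauchy-Schwarz
inequality the integral converges absolutely, and
$M^2\le(F_0/2)(3F_0/20)=4/15$. This is (\ref{bound}).

To see roughly where $K$ lies in this interval, we replace $\bar\psi_T$ in
(\ref{Kdef}) by $\bar\psi_{XX}+m\bar\psi$. The first term contributes the time
derivative of $\frac12\int{\rm Im}(\bar\psi_{XX}\psi_X)\,dX$, a quantity which
is zero at the kink and again when the gradients have died away. This leaves
$M=\iint m\,{\rm Im}(\bar\psi\psi_{XT})\,dX\,dT$, which depends on the sequence
of profiles but not on their timing. For the trial profiles
$\psi=\tanh\kappa X+ic\,{\rm sech}\,\kappa X$, with $c$ running from 0 to 1,
the integral over $X$ gives
\begin{equation}
  dM=-\pi(1-c^2)\Bigl(\frac{dc}{8}+\frac c3\,\frac{d\kappa}{\kappa}\Bigr).
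\end{equation}
At the kink $\kappa^2=1/2$. Late in the slip the modulus follows the local wave
number, which at $X=0$ requires $\kappa^2\simeq1-c^2$. The interpolation
$\kappa^2=(1-c^2)/(2-c^2)$ has both limits, and it yields
\begin{equation}
  K\approx\frac13-\frac43\int_0^1\frac{c^2\,dc}{2-c^2}
   =\frac53-\frac{4\sqrt2}{3}\ln(1+\sqrt2)\approx0.005 .
  \label{estimate}
\end{equation}
This approximation is uncontrolled, and should be read only as an indication
that $K$ is small.

We can now test the prescription of Ref.~\cite{Kurtze}. In our notation it
gives $S\propto-\sigma(q)^2/\Gamma(q,q,q)$ near onset. Since
$\Gamma(q,q,q)=\lambda[1+(2a+b)p]$, the minimum of this expression lies at
(\ref{main}) with $K=1$, a value which (\ref{bound}) excludes. Unless $b=0$, the
prescription is therefore wrong at first order in $\gamma$. By (\ref{Sq}), the
state which it picks is less probable than the selected one by the factor
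$\exp[-(1-K)^2b^2\gamma^3L/(8\lambda D\epsilon)]$. The reason is that its
characteristics are time-reversed fluctuations which erase the whole pattern at
once, at a cost proportional to $L$. Phase slips have a finite cost, so it is
they that carry probability between the states. In a gradient system with white
noise both routes give the same differences in $S$, but in general the relative
probability of two states depends on the kinetics along the route actually
taken \cite{GT,Landauer}.

As a check on (\ref{main}), consider the one-dimensional Greenside-Cross
equation, $u_t=[\gamma-(\partial_x^2+1)^2]u+3u_x^2u_{xx}$, which was the example
in Ref.~\cite{Kurtze}. Here $\Gamma=3k_1k_2k_3(k_1+k_2-k_3)$, so $a=2$, $b=0$,
and $D=4$. We get $q^*=1-\gamma/4$, the known minimum of the free energy.
Because $b=0$, this example cannot distinguish between the two theories.

The SKS equation \cite{Misbah},
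\begin{equation}
  u_t=-\alpha u-u_{xx}-u_{xxxx}+u_x^2+\sqrt\epsilon\,\xi ,
\end{equation}
does distinguish between them. It has $q_m=1/\sqrt2$, $\gamma=1/4-\alpha$,
$D=2$, $G=-k_1k_2$, and $H=0$. At onset (\ref{Gamma}) becomes
\begin{equation}
  \Gamma=2k_1k_2k_3\,[h(k_1+k_2)+h(k_1-k_3)+h(k_2-k_3)],\qquad
  h(k)=\frac{k}{(k^2-1/2)^2}.
\end{equation}
From $h(\sqrt2)=4\sqrt2/9$, $h'(\sqrt2)=-52/27$, and $h'(0)=4$ we find
$\lambda=4/9$ and
\begin{equation}
  a=\sqrt2+\frac{h'(\sqrt2)+h'(0)}{h(\sqrt2)}=\frac{10\sqrt2}{3},\qquad
  b=\sqrt2-\frac{2h'(0)}{h(\sqrt2)}=-8\sqrt2 .
\end{equation}
The selected wave number is then
\begin{equation}
  q^*=\frac1{\sqrt2}-\sqrt2\,\Bigl(\frac56-K\Bigr)\gamma+o(\gamma).
  \label{SKS}
\end{equation}
The bound (\ref{bound}) alone shows that the coefficient of $\gamma$ is less
than $-\sqrt2/6$, whereas $K=1$ makes it $+\sqrt2/6$. The estimate
(\ref{estimate}) gives $-1.17$. Table~\ref{table} compares these predictions
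with the simulations of Saxena and Kosterlitz \cite{Saxena}; nothing has been
fitted. At $\alpha=0.24$ our value differs from theirs by less than the spacing
of the allowed wave numbers. In the other three cases the difference is between
$3\gamma^2$ and $4\gamma^2$, consistent with a second-order correction.

\begin{table}
\caption{Selected wave number of the SKS equation. The simulation values are
the most visited states reported in Ref.~\cite{Saxena} for $L=2000$, where the
allowed wave numbers are $0.003$ apart.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\alpha$ & Simulation \cite{Saxena} & Eq.~(\ref{SKS}), $K=0.005$
         & Prescription of \cite{Kurtze} ($K=1$)\\
\hline
0.24 & 0.697 & 0.695 & 0.709\\
0.22 & 0.675 & 0.672 & 0.714\\
0.20 & 0.657 & 0.649 & 0.719\\
0.17 & 0.638 & 0.613 & 0.726
\end{tabular}
\end{ruledtabular}
\end{table}

We have shown that, near onset, the wave number which noise selects is fixed by
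the linear growth rate, two derivatives of the cubic coupling, and one universal
number. The criterion has a simple physical meaning. The fluctuation which
creates a cell and the one which destroys it draw on noise spectra which are
mirror images about $q_m$, and $M$ measures the mean offset of these spectra.
When the effective noise spectrum is tilted, one fluctuation gains an advantage
over the other. The wave number then moves until the free energy (\ref{Phi})
of an extra cell makes up the difference.

The same argument covers noise which is colored in space. A smooth spectrum
$N(k)$ adds $N'(q_m)/N(q_m)$ to the tilt $b$ in (\ref{action1}), and so shifts
$q^*$ by $-K\gamma N'/(4DN)$. If $K$ is as small as (\ref{estimate}) and the SKS
data suggest, the selected wave number is nearly independent of the spectrum of
the noise, which is seldom known in an experiment. A single numerical
integration of (\ref{GL}) would fix $K$ precisely for all systems at once.

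The steady distribution is reached slowly. By (\ref{scale}) and (\ref{Apm}),
phase slips near $q^*$ occur at a rate whose leading exponential factor has the
Langer-Ambegaokar form $\exp[-2F_0\gamma^{3/2}D^{1/2}/(\lambda\epsilon)]$. Our
results require this exponent to be large; otherwise the prefactors of the two
rates must be compared as well.

Several cases remain open. A conservation law makes the long-wave modes slow, so
that they cannot be eliminated from (\ref{general}). Without left-right symmetry
the amplitude equation is non-gradient already at leading order. In two
dimensions the wave number changes by the motion of dislocations. In each case
the calculation should start from the defects which actually change the wave
number, but their optimal paths will differ from (\ref{orbit}).

\begin{thebibliography}{99}

\bibitem{Kerszberg} M. Kerszberg, Phys. Rev. B {\bf 27}, 3909 (1983);
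{\bf 28}, 247 (1983).

\bibitem{Kurtze} D.A. Kurtze, arXiv:patt-sol/9511002; Phys. Rev. Lett.
{\bf 77}, 63 (1996).

\bibitem{Obeid} D. Obeid, J.M. Kosterlitz, and B. Sandstede, Phys. Rev. E
{\bf 81}, 066205 (2010).

\bibitem{Qiao} L. Qiao, Z. Zheng, and M.C. Cross, Phys. Rev. E {\bf 93},
042204 (2016).

\bibitem{Chen} Y.-C. Chen, C. Shi, J.M. Kosterlitz, X. Zhu, and P. Ao,
Proc. Natl. Acad. Sci. USA {\bf 117}, 23227 (2020); arXiv:2207.02530.

\bibitem{Saxena} S. Saxena and J.M. Kosterlitz, Phys. Rev. E {\bf 100},
022223 (2019). We quote Tables I--IV of arXiv:1902.01245.

\bibitem{FW} M.I. Freidlin and A.D. Wentzell, {\it Random Perturbations of
Dynamical Systems} (Springer, 1984), Chap. 6.

\bibitem{GT} R. Graham and T. T\'el, Phys. Rev. A {\bf 33}, 1322 (1986).

\bibitem{GT2} R. Graham and T. T\'el, Phys. Rev. A {\bf 42}, 4661 (1990).

\bibitem{Bouchet} F. Bouchet, K. Gawedzki, and C. Nardini, J. Stat. Phys.
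{\bf 163}, 1157 (2016).

\bibitem{LA} J.S. Langer and V. Ambegaokar, Phys. Rev. {\bf 164}, 498 (1967).

\bibitem{MH} D.E. McCumber and B.I. Halperin, Phys. Rev. B {\bf 1}, 1054
(1970).

\bibitem{TB} L.S. Tuckerman and D. Barkley, Physica D {\bf 46}, 57 (1990).

\bibitem{CDHS} Terms of this order also govern the restriction of the band by
sidewalls; see M.C. Cross, P.G. Daniels, P.C. Hohenberg, and E.D. Siggia,
J. Fluid Mech. {\bf 127}, 155 (1983).

\bibitem{PW} M.H. Protter and H.F. Weinberger, {\it Maximum Principles in
Differential Equations} (Prentice-Hall, 1967), Chap. 3.

\bibitem{Keller} J.B. Keller, J. Math. Phys. {\bf 2}, 262 (1961).

\bibitem{LT} E.H. Lieb and W.E. Thirring, in {\it Studies in Mathematical
Physics}, edited by E.H. Lieb, B. Simon, and A.S. Wightman (Princeton, 1976),
p. 269.

\bibitem{Landauer} R. Landauer, Phys. Rev. A {\bf 12}, 636 (1975).

\bibitem{Misbah} C. Misbah and A. Valance, Phys. Rev. E {\bf 49}, 166 (1994).

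\end{thebibliography}
\end{document}
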